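\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Tr}{\mathbf{Tr}}
\DeclareMathOperator{\diag}{\mathbf{diag}}

\begin{document}

\title{A short proof of exact recovery in the Ising blockmodel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
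Berthet, Rigollet and Srivastava showed that a semidefinite program recovers the two blocks of an Ising blockmodel on $p$ sites from a number of samples of order $p\log p$ or $\log p$, according to the phase, and that these orders are optimal. Their proof goes through the ground states of the free energy and a Gaussian approximation around each of them. We give a proof that uses neither. The covariance is controlled by elementary inequalities at fixed $p$, and the semidefinite program by a single application of the matrix Bernstein inequality. The resulting guarantee holds for every even $p\ge4$, with no loss in the constant.
\end{abstract}

\section{Introduction}

Communities can be visible in the joint behavior of individuals even when no network among them is observed. The \emph{Ising blockmodel} describes this situation by a mean field spin system with two groups \citep{GalCon08}. \citet{BRS} posed the problem of finding the groups from independent copies of the spins, and determined how many copies are needed. The purpose of this paper is to give a short proof of their result.

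Let $p=2m\ge4$ and let $S\subset[p]$ have $m$ elements and complement $\bar S$. The notation $i\sim j$ means that the sites $i$ and $j$ lie in the same block of $(S,\bar S)$, and $i\nsim j$ means that they do not. Given real numbers $\alpha<\beta$, the Ising blockmodel is the distribution $\p=\p_S$ on $\{-1,1\}^p$ defined by
\begin{equation}\label{eq:model}
\p(\sigma)=\frac{e^{U(\sigma)}}{Z}\,\p_0(\sigma)\,,\qquad
U(\sigma)=\frac{\beta}{2p}\sum_{i\sim j}\sigma_i\sigma_j+\frac{\alpha}{2p}\sum_{i\nsim j}\sigma_i\sigma_j\,.
\end{equation}
The sums run over ordered pairs, $\p_0$ is the uniform distribution and $Z=\E_0[e^U]$. We observe $n$ independent samples from $\p$ and want to find the partition $(S,\bar S)$.

The difficulty of this task is governed by the \emph{gap} $g$ between the correlation of two spins in the same block and that of two spins in different blocks. The main theorem of \citet[Theorem~3.3 and Corollary~3.6]{BRS} states that a semidefinite program (SDP) succeeds with a number of samples of order $\log(p)/g$, which is $\log p$ in one phase and $p\log p$ in the others.\footnote{Statement numbers refer to the arXiv version.} Their Theorem~3.8 is a matching lower bound.

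Most of the original proof is spent on estimating $g$. It classifies the minima of a two-dimensional free energy, bounds the growth of this function around them, and applies Stirling's formula and Laplace's method to approximate the block magnetizations by a Gaussian mixture. The gap is then the difference of two expansions whose leading terms may cancel. Later work also obtains the correlations from asymptotic analysis. \citet{KirTot20} and \citet{LowSch20} use a two-dimensional Hubbard--Stratonovich transform, and the latter combine it with the SDP theorem of \citet{BRS} to treat the critical line $\beta+|\alpha|=2$. \citet{BalMenPer23} allow any number of blocks and compare empirical correlations entry by entry; at high temperature their guarantee requires order $p^2\log p$ samples.

We bound $g$ directly, without locating the magnetizations. Exchanging two spins across the partition expresses $g$ as the expectation of a nonnegative quantity, see~\eqref{eq:swap}. This gives $g\ge c/p$ for all $\alpha<\beta$ at once. In the phase with logarithmic sample complexity, comparison with one product measure gives $g\ge c$. The upper bounds on $g$, which matter only for optimality, each come from a one-dimensional Gaussian integral. For the SDP, we apply the matrix Bernstein inequality to the whole dual certificate and obtain its variance from symmetry, so that no separate argument is needed for the diagonal. That inequality, which the original proof also uses, is the only non-elementary result we quote.

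The tools are classical, and our contribution is to show that they can replace the asymptotic analysis. Resampling a small part of a configuration is the method of exchangeable pairs, applied to the Curie--Weiss model by \citet{Cha07}. Lower bounds on the conditional probabilities of one spin are standard in structure learning \citep[e.g.][]{Bre15}. The comparison with a product measure is the usual mean field bound, and our upper bound for $\alpha>0$ is a two-site version of the infrared bound of \citet{FroSimSpe76}. The dual certificate is the one used by \citet{BRS}. For graphs with independent edges, such certificates were analyzed with the matrix Bernstein inequality by \citet{AbbBanBra14} and \citet{AbbBanHal16}.

Section~\ref{sec:prob} contains the bounds on the gap. Section~\ref{sec:stat} contains the recovery theorem and the lower bound. The two general inequalities that we use are stated in Appendix~\ref{sec:ineq}. Throughout, $c,C,C_1,C_2$ are positive constants that depend only on $\alpha$ and $\beta$.

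\section{Probabilistic analysis of the gap}\label{sec:prob}

\subsection{Energy and covariance}

Let $v=v_S=\bone_S-\bone_{\bar S}$, let $\bone$ be the all-ones vector, and put $b=\beta-\alpha>0$. Denote by $X$ and $Y$ the sums of the spins in $S$ and in $\bar S$, and set
\[
M=X+Y\,,\qquad D=X-Y=v^\top\sigma\,,\qquad R=X^2+Y^2\,.
\]
Then $U=\frac{\beta}{2p}R+\frac{\alpha}{p}XY$. We complete the square in three ways:
\begin{align}
U&=\frac{\beta+\alpha}{4p}M^2+\frac{b}{4p}D^2\label{eq:U1}\\
&=\frac{b}{2p}R+\frac{\alpha}{2p}M^2\label{eq:U2}\\
&=\frac{\beta+\alpha}{2p}R-\frac{\alpha}{2p}D^2\,.\label{eq:U3}
\end{align}

The distribution $\p$ is invariant under permutations within a block and under exchange of the two blocks. For $i\ne j$, the correlation $\E[\sigma_i\sigma_j]$ therefore takes one value $\Delta$ when $i\sim j$ and one value $\Omega$ when $i\nsim j$. The gap is
\[
g=\Delta-\Omega\,.
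\]
In matrix form, $\E[\sigma\sigma^\top]=(1-\Delta)I_p+\frac{\Delta+\Omega}{2}\bone\bone^\top+\frac g2vv^\top$. Hence, for $u,w$ orthogonal to $\bone$,
\begin{equation}\label{eq:cov}
\E\big[(u^\top\sigma)(w^\top\sigma)\big]=(1-\Delta)\,u^\top w+\frac g2\,(u^\top v)(w^\top v)\,,
\end{equation}
and in particular
\begin{equation}\label{eq:D2}
\E[D^2]=p(1-\Delta)+\frac{p^2g}{2}\,.
\end{equation}

\subsection{Lower bounds}

The next proposition is the only estimate on the model that the recovery guarantee needs.

\begin{proposition}\label{prop:lower}
Let $q=1/(1+e^{|\alpha|+|\beta|})$.
\begin{enumerate}
\item For all $\alpha<\beta$, we have $g\ge 4q^2\tanh(b)/p$.
\item If $\alpha\le0$ and $b>2$, then $g\ge c$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Flipping one spin changes $U$ by at most $|\alpha|+|\beta|$. Given all the other spins, a spin thus takes each value with probability at least $q$, so that
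\begin{equation}\label{eq:q}
\p\big(\sigma_i\ne\sigma_j\mid(\sigma_k)_{k\ne i}\big)\ge q\qquad\text{for all } i\ne j\,.
\end{equation}
Taking $i\sim j$ gives $1-\Delta=2\,\p(\sigma_i\ne\sigma_j)\ge2q$.

Now fix $i\in S$ and $j\in\bar S$, and let $W=\sum_{k\ne i,j}v_k\sigma_k$. Condition on $(\sigma_k)_{k\ne i,j}$ and on the event $\sigma_i\ne\sigma_j$. Two configurations remain, with $\sigma_i-\sigma_j=\pm2$. They have the same value of $M$, while $D=W\pm2$. By~\eqref{eq:U1}, their probabilities are proportional to $e^{\pm bW/p}$, so the conditional mean of $\sigma_i-\sigma_j$ is $2\tanh(bW/p)$. Together with~\eqref{eq:cov}, this gives the identity
\begin{equation}\label{eq:swap}
(p-2)\,g=\E\big[(\sigma_i-\sigma_j)W\big]=2\,\E\Big[\bone_{\{\sigma_i\ne\sigma_j\}}\,W\tanh\frac{bW}{p}\Big]\,.
\end{equation}
The integrand on the right is nonnegative, so $g\ge0$. By~\eqref{eq:cov} again,
\[
\E[W^2]\ge(p-2)(1-\Delta)\ge2q(p-2)\,.
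\]
Since $|W|\le p$ and $\tanh$ is odd and concave on $[0,\infty)$, we have $W\tanh(bW/p)\ge\tanh(b)W^2/p$. Inserting this and~\eqref{eq:q} in~\eqref{eq:swap}, we get
\[
(p-2)\,g\ge\frac{2q\tanh(b)}{p}\,\E[W^2]\ge(p-2)\,\frac{4q^2\tanh(b)}{p}\,.
\]

2. For $x\in(0,1)$, let $\nu$ be the law of independent spins with means $xv_1,\dots,xv_p$. Then $\E_\nu[R]\ge p^2x^2/2$, $\E_\nu[M^2]\le p$ and $\KL(\nu,\p_0)=pJ(x)$, where
\begin{equation}\label{eq:J}
J(x)=\frac{1+x}{2}\log(1+x)+\frac{1-x}{2}\log(1-x)=\sum_{k\ge1}\frac{x^{2k}}{2k(2k-1)}\,.
\end{equation}
As $b>2$, we can fix $x$ small enough that $\kappa=bx^2/4-J(x)$ is positive. By~\eqref{eq:U2} and the Gibbs inequality (Lemma~\ref{lem:gibbs}),
\[
\kappa p+\frac\alpha2\le\E_\nu[U]-\KL(\nu,\p_0)\le\log Z=\E[U]-\KL(\p,\p_0)\le\E[U]\,.
\]
Flipping all the spins of $\bar S$ preserves $R$ and changes the sign of $XY$. Because $\alpha\le0$, the configuration with $XY\le 0$ in such a pair is at least as likely as the other. Hence $\E[XY]\le0$, that is, $\E[R]\le\E[D^2]$. Now~\eqref{eq:U2}, \eqref{eq:D2} and $1-\Delta\le2$ yield
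\[
\E[U]\le\frac{b}{2p}\E[R]\le\frac{b}{2p}\E[D^2]\le b+\frac{bpg}{4}\,.
\]
The last two displays show that $g\ge2\kappa/b$ for large $p$. Part~1 covers the finitely many remaining values of $p$.
\end{proof}

\subsection{Upper bounds}

The following converse is used only to show that the rate $p\log p$ cannot be improved. Its hypothesis is equivalent to the condition ``$\alpha>0$ or $\beta+|\alpha|<2$'' of \citet{BRS}.

\begin{proposition}\label{prop:upper}
If $\alpha>0$ or $b<2$, then $g\le C/p$.
\end{proposition}

\begin{proof}
By~\eqref{eq:D2}, it suffices to show that $\E[D^2]/p$ is bounded.

\medskip
\noindent\emph{Case (i): $\alpha>0$.} Let $s=\alpha/p$ and $\xi\sim\cN(0,s)$. Differentiating $e^{-sz^2/2}=\E_\xi[e^{\mathrm i\xi z}]$ twice in $z$ gives
\[
s(1-sz^2)\,e^{-sz^2/2}=\E_\xi\big[\xi^2e^{\mathrm i\xi z}\big]\,.
\]
By~\eqref{eq:U3}, $\p$ is proportional to $e^{-sD^2/2}\mu$, where $\mu$ is the distribution proportional to $e^{(\beta+\alpha)R/(2p)}$. Under $\mu$, the sums $X$ and $Y$ are independent and have the same characteristic function $\phi$. Substituting $z=D=X-Y$ and integrating with respect to $\mu$, we find
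\[
s\,\E_\mu\big[(1-sD^2)\,e^{-sD^2/2}\big]=\E_\xi\big[\xi^2|\phi(\xi)|^2\big]\ge0\,.
\]
Therefore $\E[1-sD^2]\ge0$, that is, $\E[D^2]\le p/\alpha$.

\medskip
\noindent\emph{Case (ii): $\alpha\le0$ and $b<2$.} Fix $t\in(b,2)$ and let $\xi\sim\cN(0,t/p)$. Since $\cosh z\le e^{z^2/2}$,
\[
\E_0\big[e^{tX^2/(2p)}\big]=\E_\xi\E_0\big[e^{\xi X}\big]\le\E_\xi\big[e^{m\xi^2/2}\big]=(1-t/2)^{-1/2}\,.
\]
Jensen's inequality gives $Z\ge e^{\E_0[U]}=e^{\beta/2}$, and~\eqref{eq:U2} gives $U\le bR/(2p)$. Using Jensen's inequality once more,
\[
\exp\Big(\frac{t-b}{2p}\,\E[R]\Big)\le\E\big[e^{(t-b)R/(2p)}\big]\le e^{-\beta/2}\,\E_0\big[e^{tR/(2p)}\big]\le\frac{e^{-\beta/2}}{1-t/2}\,.
\]
Thus $\E[R]/p$ is bounded, and $D^2\le2R$.
\end{proof}

\section{Clustering from independent samples}\label{sec:stat}

\subsection{The likelihood and its relaxation}

Let $\sigma^{(1)},\dots,\sigma^{(n)}$ be independent with law $\p_S$. Following \citet{BRS}, center each sample by the projector $P=I_p-\bone\bone^\top/p$, and write
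\[
\bar\sigma=P\sigma\,,\qquad\Gamma=\E[\bar\sigma\bar\sigma^\top]\,,\qquad\hat\Gamma=\frac1n\sum_{t=1}^n\bar\sigma^{(t)}\bar\sigma^{(t)\top}\,.
\]
Note that $v^\top\bar\sigma=D$. The sum $M$ does not depend on $S$, and relabeling the sites shows that $Z$ does not either. By~\eqref{eq:U1}, maximizing the likelihood thus amounts to maximizing $\Tr(\hat\Gamma v_Tv_T^\top)$ over sets $T$ of size $m$. The estimator under study is the relaxation
\begin{equation}\label{eq:sdp}
\max_{V\in\cE}\ \Tr(\hat\Gamma V)\,,\qquad\cE=\{V\succeq0:\ V_{ii}=1\text{ for all }i\in[p]\}\,.
\end{equation}
For a symmetric matrix $K$, define
\[
L(K)=\diag\big(v_1(Kv)_1,\dots,v_p(Kv)_p\big)-K\,.
\]
The map $L$ is linear, and $L(K)v=0$. It provides the usual certificate of optimality.

\begin{lemma}\label{lem:cert}
If $L(K)$ is positive definite on $v^\perp$, then $vv^\top$ is the unique maximizer of $\Tr(KV)$ over $V\in\cE$.
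\end{lemma}

\begin{proof}
For $V\in\cE$, we have $\Tr(Kvv^\top)-\Tr(KV)=\Tr(L(K)V)$. As $L(K)$ is positive semidefinite with kernel spanned by $v$, this trace is nonnegative and vanishes only if $V$ is a multiple of $vv^\top$. The diagonal of $V$ forces the multiple to be one.
\end{proof}

\subsection{Exact recovery}

\begin{theorem}\label{thm:sdp}
Let $\alpha<\beta$, let $p\ge4$ be even and let $\delta\in(0,1)$. If
\[
n\ge\Big(22+\frac{32}{(p-1)g}\Big)\frac{\log(p/\delta)}{g}\,,
\]
then, with probability at least $1-\delta$, the matrix $v_Sv_S^\top$ is the unique solution of~\eqref{eq:sdp}.
\end{theorem}

\begin{proof}
Recall that $g>0$ by Proposition~\ref{prop:lower}. By~\eqref{eq:cov}, we have $\Gamma=(1-\Delta)P+\frac g2vv^\top$. The largest eigenvalue of this matrix, with eigenvector $v$, is
\[
\lambda=1-\Delta+\frac{pg}{2}=\frac{\E[D^2]}{p}\le p\,.
\]
Since $\|\bar\sigma\|^2\le p$, we also have $(p-1)(1-\Delta)\le\Tr\Gamma\le p$.

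The matrix $L(\hat\Gamma)$ is the average of $n$ independent copies of
\[
A=L(\bar\sigma\bar\sigma^\top)=\Lambda-\bar\sigma\bar\sigma^\top\,,\qquad\Lambda=D\cdot\diag(v_1\bar\sigma_1,\dots,v_p\bar\sigma_p)\,.
\]
The mean of $A$ is $L(\Gamma)=\lambda I_p-\Gamma$, whose eigenvalues on $v^\perp$ are at least $pg/2$. By Lemma~\ref{lem:cert}, the SDP therefore succeeds whenever $\lambda_{\max}\big(\E[A]-L(\hat\Gamma)\big)<pg/2$.

From $|D|\le p$ and $|\bar\sigma_i|\le2$, we get $\|\E[A]-A\|_\op\le\lambda+2p+p\le4p$. To bound the variance, observe that the symmetries of $\p$ act transitively on the sites and preserve $D^2$. Consequently, for each $i$,
\[
\E[\Lambda_{ii}^2]=\E[D^2\bar\sigma_i^2]=\frac1p\,\E\big[D^2\|\bar\sigma\|^2\big]\le\E[D^2]=p\lambda\,.
\]
Any two symmetric matrices satisfy $(F-G)^2\preceq2F^2+2G^2$, so
\[
\E\big[(\E[A]-A)^2\big]\preceq\E[A^2]\preceq2\,\E[\Lambda^2]+2\,\E\big[\|\bar\sigma\|^2\bar\sigma\bar\sigma^\top\big]\preceq2p\lambda I_p+2p\Gamma\preceq4p\lambda I_p\,.
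\]
Apply Lemma~\ref{lem:bernstein} to the $n$ copies of $\E[A]-A$, with $r=4p$, $\tau=4np\lambda$ and $y=npg/2$. The probability of failure is at most
\[
p\exp\Big(-\frac{npg^2}{32\lambda+16pg/3}\Big)=p\exp\Big(-\frac{ng}{64/3+32(1-\Delta)/(pg)}\Big)\,.
\]
This is at most $\delta$, because $64/3<22$ and $(1-\Delta)/p\le1/(p-1)$.
\end{proof}

To compare with the original statement, let $C_{\alpha,\beta}>0$ be any constant such that $g>C_{\alpha,\beta}/p$; one exists by Proposition~\ref{prop:lower}. The sample size in Theorem~\ref{thm:sdp} is then smaller than
\[
16\Big(3+\frac{2}{C_{\alpha,\beta}}\Big)\frac{\log(4p/\delta)}{\Delta-\Omega}\cdot\frac{p}{p-1}\,.
\]
This proves Theorem~3.3 of \citet{BRS}, with $p/(p-1)$ in place of their factor $1+o_p(1)$. Substituting the two bounds of Proposition~\ref{prop:lower} in Theorem~\ref{thm:sdp} gives the rates in the dimension.

\begin{corollary}\label{cor:sdp}
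The program~\eqref{eq:sdp} recovers $(S,\bar S)$ with probability at least $1-\delta$ in each of the following cases:
\begin{enumerate}
\item $n\ge C_1\,p\log(p/\delta)$, for any $\alpha<\beta$;
\item $n\ge C_2\log(p/\delta)$, for $\alpha\le0$ and $\beta-\alpha>2$.
\end{enumerate}
\end{corollary}

\subsection{Information theoretic lower bound}

Write $T\asymp T'$ when $T'\in\{T,\bar T\}$. For the lower bound we keep the strategy of \citet{BRS}, which is to compare partitions that differ by one exchange. The divergence is read off from~\eqref{eq:cov}, and a standard Fano-type argument concludes.

\begin{theorem}\label{thm:lb}
Let $p\ge6$, $\gamma\in(0,1)$ and $n\le\gamma\log(p/2)/(bg)$. For every estimator $\hat S$, there is a set $T$ of size $m$ such that
\[
\p_T^{\otimes n}(\hat S\not\asymp T)\ge1-\gamma-\frac2p\,.
\]
\end{theorem}

\begin{proof}
Fix $S$. Exchanging one site of $S$ with one site of $\bar S$ produces $m^2$ sets, and they define distinct partitions because $m\ge3$. One of them, say $T$, therefore satisfies $\p_S^{\otimes n}(\hat S\asymp T)\le1/m^2$. Since $v_S^\top v_T=p-4$, formulas~\eqref{eq:U1} and~\eqref{eq:cov} give
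\[
\KL(\p_T,\p_S)=\frac{b}{4p}\,\E_T\big[(v_T^\top\sigma)^2-(v_S^\top\sigma)^2\big]=\frac{bg}{8p}\big(p^2-(p-4)^2\big)\le bg\,.
\]
Lemma~\ref{lem:gibbs} with $f=\log(m)\bone_{\{\hat S\asymp T\}}$ now yields
\[
\log(m)\,\p_T^{\otimes n}(\hat S\asymp T)\le nbg+\log\Big(1+\frac{m-1}{m^2}\Big)\le\gamma\log m+\frac1m\,.
\]
It remains to divide by $\log m\ge1$.
\end{proof}

For $p\ge6$, we have $1-\gamma-2/p\ge\frac{p-2}{p}(1-\gamma-\sqrt\gamma)$, which is the bound in Theorem~3.8 of \citet{BRS}. If $\alpha>0$ or $\beta+|\alpha|<2$, Proposition~\ref{prop:upper} shows that every estimator needs order $p\log p$ samples. If $\alpha\le0$ and $\beta-\alpha>2$, the trivial bound $g\le2$ shows that it needs order $\log p$. Corollary~\ref{cor:sdp} is thus optimal in both regions.

\begin{remark}
These two regions leave out only the critical half-line $\alpha\le0$, $\beta-\alpha=2$. Theorems~\ref{thm:sdp} and~\ref{thm:lb} hold there too, and still match up to constants. The logarithmic rate does not hold there, so the case ``otherwise'' in Corollary~3.6 of \citet{BRS} has to be read as excluding this half-line, as their estimates of the gap do. Indeed, on the half-line, the Chernoff bound $\p_0(X=mx)\le e^{-mJ(x)}$, the series~\eqref{eq:J} and the inequalities $U\le R/p$ and $Z\ge e^{\beta/2}$ give
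\[
\p(X=mx,\ Y=my)\le\exp\Big(-\frac\beta2-\frac{m}{12}(x^4+y^4)\Big)\,.
\]
As $(X,Y)$ takes $(m+1)^2$ values, $D/p\to0$ in probability. Hence $g\to0$ by~\eqref{eq:D2}, and Theorem~\ref{thm:lb} rules out $n=O(\log p)$. See \citet{LowSch20} for a $\sqrt p\log p$ guarantee at criticality with negative $\alpha$.
\end{remark}

\section{Conclusion and open problems}

The sample complexity of exact recovery in the Ising blockmodel can be found without describing its ground states. The exchange identity~\eqref{eq:swap} and one matrix concentration bound show that the SDP succeeds with order $\log(p)/g$ samples, which is optimal for every $\alpha<\beta$. The phases enter only when the order of $g$ is evaluated.

Our argument does not give the Gaussian approximation of the magnetizations or the leading constant of $g$. These are of independent interest, but the recovery theorem does not require them. Nor does it address the question of a sharp threshold for $n$, raised by \citet{BRS}. Finally, the exchange of two spins makes sense for any number of blocks, whereas our bound for $\alpha>0$ relies on the two blocks being copies of each other. It would be interesting to find an equally short argument for blocks of unequal sizes.

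\appendix

\section{Inequalities}\label{sec:ineq}

For positive distributions $\mu,\nu$ on a finite set, let $\KL(\mu,\nu)=\E_\mu[\log(\mu/\nu)]$. This quantity is nonnegative and additive over products.

\begin{lemma}[Gibbs inequality]\label{lem:gibbs}
Every real function $f$ satisfies $\E_\mu[f]\le\KL(\mu,\nu)+\log\E_\nu[e^f]$.
\end{lemma}

\begin{proof}
By Jensen's inequality, $\E_\mu[f]-\KL(\mu,\nu)=\E_\mu[\log(e^f\nu/\mu)]\le\log\E_\nu[e^f]$.
\end{proof}

The second inequality is Theorem~1.4 of \citet{Tro12}.

\begin{lemma}[Matrix Bernstein inequality]\label{lem:bernstein}
Let $B_1,\dots,B_n$ be independent symmetric $p\times p$ random matrices such that $\E[B_t]=0$ and $\lambda_{\max}(B_t)\le r$ almost surely. If $\|\sum_t\E[B_t^2]\|_\op\le\tau$, then for all $y>0$,
\[
\p\Big(\lambda_{\max}\Big(\sum_{t=1}^nB_t\Big)\ge y\Big)\le p\exp\Big(-\frac{y^2/2}{\tau+ry/3}\Big)\,.
\]
\end{lemma}

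\end{document}
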